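\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact statistics of the Green function in finite size for multifractal eigenvectors:\\ stable laws, freezing at index $1/2$, and the need for correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For disordered systems of $N$ sites with multifractal eigenvectors, we study the imaginary part of the local Green function at broadening $\eta=c/N^{\delta}$, with $0<\delta\leq1$. We derive a bound on its moments of every order $q>0$ that holds for arbitrary correlations. We prove that this bound gives the exact exponent for independent weights, and for Hamiltonians with random l-bit fields and arbitrary fixed eigenvectors. For independent weights we obtain the limit distribution together with its exact scale. It is a one-sided stable law, whose index decreases from $1$ as $\delta$ grows and freezes at $1/2$. We prove the same law, with no hypothesis on the weights, for spins in random fields. These results replace the Fr\'echet law and correct the moment exponents proposed by Monthus. Finally, for any Hamiltonian with a strictly concave spectrum $\Delta(q)$, we prove that the usual scaling $N^{-\Delta(q)}$ at $\delta=1$ can hold for some $q<1/2$ only if correlations between eigenvectors are enhanced by a power of $N$.
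\end{abstract}

\maketitle

\section{Introduction}

Consider a random Hamiltonian on $N$ sites, with levels $E_n$ and eigenvectors $\phi_n$. At a given site $x$, the weights $w_n=|\phi_n(x)|^2$ determine the imaginary part of the Green function
\begin{equation}
G^I\equiv{\rm Im}\,G_{xx}(E-i\eta)=\sum_{n=1}^N w_nP(E_n-E),\qquad P(y)=\frac{\eta}{y^2+\eta^2},\qquad \eta=\frac{c}{N^\delta}.
\label{G}
\end{equation}
The weights are multifractal when their moments scale as
\begin{equation}
Y_q\equiv\overline{\sum_n w_n^q}=N^{-\tau(q)+o(1)},\qquad \tau(q)=(q-1)D(q)=q-1+\Delta(q).
\label{Y}
\end{equation}
At the scale of the level spacing, $\delta=1$, one usually identifies $G^I$ with $N$ times a single weight \cite{EM}, which gives
\begin{equation}
\overline{(G^I)^q}=N^{-\Delta(q)+o(1)}.
\label{usual}
\end{equation}
Tikhonov and Mirlin found that this fails for $q<1/2$ at the root of a Cayley tree \cite{TM}. The scalings $\delta<1$ serve to detect non-ergodic extended phases \cite{TM,FVB,AIK}.

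Monthus \cite{M} asked what Eq.~(\ref{Y}) implies for $G^I$ in general, and whether the failure of Eq.~(\ref{usual}) is peculiar to trees with a boundary. She took independent weights, and either kept only the nearest level or replaced $P$ by a square window. She concluded that Eq.~(\ref{usual}) holds for all $q>0$ without strong correlations. For $D(1)<\delta<1$ she obtained a Fr\'echet law of index $s/(1-s)$, where $s$ is the slope of the multifractal spectrum $f(\alpha)$ at the point $f(\alpha)=\delta$. Later studies concern particular models: generalized Rosenzweig-Porter matrices, treated by the cavity method \cite{BT,KK,LT}, and many-body-localized chains in Fock space, treated numerically \cite{Sut}.

In the present work we solve the problem of Ref.~\cite{M} with the full Lorentzian. The answer involves the function
\begin{equation}
\gamma(s)=\frac{\delta+\tau(s)}{s}-\delta=\frac{1-s}{s}\,[\delta-D(s)].
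\label{gamma}
\end{equation}
For weakly correlated weights we prove that $\overline{(G^I)^q}=N^{-\chi(q)+o(1)}$, with
\begin{equation}
\chi(q)=\begin{cases} q\displaystyle\max_{\max(q,1/2)\leq s\leq1}\gamma(s)& \text{for } 0<q\leq1,\\[3mm]
q\min\{0,\gamma(q)\}&\text{for } q\geq1.\end{cases}
\label{chi}
\end{equation}
The limit laws that we obtain are stable, and their index is the maximizer of $\gamma$ on $[1/2,1]$. At $\delta=1$ the typical value of $G^I$ is $N^{D(1/2)-1}$. It comes from large weights located many level spacings away from $E$, which both approximations of Ref.~\cite{M} discard.

Several ingredients have precedents. With a square window and independent weights, $G^I$ is the partition function of a Random Energy Model, whose moments \cite{GD} and stable limit laws \cite{BKL,BBM,Kab} are known. The special role of the exponent $1/2$ on trees goes back to Ref.~\cite{AAT}, and an optimization over $[1/2,1]$ selects the front velocity in Ref.~\cite{TM}. Our treatment of spins uses the factorial moment method and the rank counting developed for the local Random Energy Model property \cite{BCMN,BK}; see Ref.~\cite{CF} for recent results on randomly selected configurations. Here the relevant configurations are selected by their weights, which depend on the disorder.

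Section \ref{s2} gives the hypotheses. The moments are computed in Section \ref{s3}, and Section \ref{s4} shows that Eq.~(\ref{usual}) requires strong correlations. The limit law is derived for independent weights in Section \ref{s5} and for spins in Section \ref{s6}. We conclude in Section \ref{s7}. Throughout, $C$, $c'$ and $\zeta$ denote positive constants independent of $N$, which may change from line to line.

\section{Multifractal statistics of the weights}
\label{s2}

\subsection{Multifractal exponents and spectrum}

We assume Eq.~(\ref{Y}) for all $q>0$, so that $\tau$ is concave. The normalization $\sum_nw_n=1$ implies $\tau(1)=0$, and $\tau(q)\leq0$ for $q<1$. For independent weights, which are normalized only on average, we assume these two properties.

When computing moments, we include in the overline an average over $E$, uniform in an interval $J$ of length $W=N^{o(1)}$. The usual Legendre relation between $\tau(q)$ and $f(\alpha)$ is used in the following form.

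\medskip\noindent
{\bf (M)} For $q>0$, $\alpha\in[\tau'(q^+),\tau'(q^-)]$ and $\epsilon>0$, the mean number of levels in $J$ with $N^{-\alpha-\epsilon}\leq w_n\leq N^{-\alpha+\epsilon}$ is at least $N^{q\alpha-\tau(q)-o(1)}$.
\medskip

This is automatic if $J$ contains the spectrum and $\tau$ is differentiable. Indeed, the weights outside this range contribute to $Y_q$ at most $N^{h(\alpha-\epsilon)}Y_{q+h}+N^{-h(\alpha+\epsilon)}Y_{q-h}$, which is $o(Y_q)$ for small $h>0$. Under (M), restricting $Y_q$ to the levels in $J$ does not change its exponent.

\subsection{Weak correlations}

A function $F(w,y)\geq0$ will be called admissible if it is even in $y$, constant for $|y|\leq\eta$, and nonincreasing in $|y|$. We write
\begin{equation}
F_n=F(w_n,E_n-E),\qquad [F]=\overline{\sum_n\int dy\,F(w_n,y)}.
\end{equation}
The weights are called weakly correlated when the following holds.

\medskip\noindent
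{\bf (W)} For each integer $k\geq0$, uniformly over admissible $F$ and $\Phi$ with $\Phi\leq1$,
\begin{equation}
\overline{\Big(\sum_nF_n\Big)\Big(\sum_m\Phi_m\Big)^k}\leq N^{o(1)}\,[F]\,(1+[\Phi])^k.
\label{W}
\end{equation}
In words, finding one level with a given weight does not attract a power of $N$ of other such levels. We now verify (W) for two families.

\subsection{Example of independent weights}

Let the weights be independent, identically distributed, and independent of the levels. Let ${\cal N}(r)$ be the number of levels with $|E_n-E|\leq r$. Suppose that $\overline{{\cal N}(r)^k}\leq N^{o(1)}(Nr)^k$ for each $k$, uniformly in $r\geq\eta$. This covers independent levels with a bounded density as well as equally spaced levels.

Let $\tilde F(y)$ and $\tilde\Phi(y)$ be the averages over one weight. We bound the term $m=n$ in Eq.~(\ref{W}) by $1$. The average over the weights is then at most $C(\sum_n\tilde F_n)(1+\sum_m\tilde\Phi_m)^k$. The function $\tilde F$ is a positive superposition of indicators of intervals $[-r,r]$ with $r\geq\eta$. Minkowski's inequality therefore bounds the $L^{k+1}$ norm of $\sum_n\tilde F_n$ by $N^{o(1)}[F]$, and likewise for $\Phi$. H\"older's inequality gives (W).

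\subsection{Example of l-bit Hamiltonians}
\label{lbit}

Let $N=2^L$, and label the eigenstates by $n\in\{-1,1\}^L$, as in the description of many-body localization by l-bits \cite{SPA,HNO}:
\begin{equation}
H=\sum_n(a_n+e\cdot n)\,|\phi_n\rangle\langle\phi_n|.
\label{Hl}
\end{equation}
The orthonormal basis $\phi_n$ and the interaction energies $a_n$ are fixed and arbitrary. The fields $e_1,\dots,e_L$ are independent, with densities bounded by $R$, where $1/W\leq R=N^{o(1)}$. The model thus contains only $\log_2N$ random numbers. We use two elementary facts.

(i) A subspace of dimension $r$ contains at most $2^r$ vectors with entries $\pm1$, because some set of $r$ coordinates determines its elements.

(ii) If $r$ vectors $(n,-1)$ are linearly independent, the corresponding variables $E_n-E$ have a joint density bounded by $R^r$. To see this, choose $r$ of the variables $(e,E)$ with a nonzero minor, condition on the others, and note that this minor is an integer.

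Expand Eq.~(\ref{W}) over sequences $(n^0,\dots,n^k)$. Call a position free if its vector $(n^j,-1)$ is not in the span of the preceding ones. At each other position, use $\Phi\leq1$; by (i) there are at most $2^k$ choices for it. At the free positions, use (ii). The sum is at most $R[F](2^k+R[\Phi])^k$, which proves (W).

\section{Moments of the imaginary Green function for $\eta=c/N^\delta$}
\label{s3}

In this section we assume (M) and take $0<\delta\leq1$. Note that $\eta^{1-s}Y_s=N^{-s\gamma(s)+o(1)}$.

\subsection{Bounds for arbitrary correlations}

For $1/2\leq s\leq1$, subadditivity of the power $s$ gives
\begin{equation}
\overline{(G^I)^s}\leq\frac{Y_s}{W}\int_{-W}^Wdy\,P(y)^s\leq N^{-s\gamma(s)+o(1)}.
\end{equation}
By Jensen's inequality, $\overline{(G^I)^q}\leq N^{-q\gamma(s)+o(1)}$ for $q\leq s$. Hence $\overline{(G^I)^q}\leq N^{-\chi(q)+o(1)}$ for $q\leq1$.

For $q\geq1$, superadditivity gives
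\begin{equation}
\overline{(G^I)^q}\geq\overline{\sum_nw_n^qP(E_n-E)^q}\geq N^{-q\gamma(q)-o(1)}.
\end{equation}
We also have $\overline{(G^I)^q}\geq(\overline{G^I})^q\geq N^{-o(1)}$. Hence $\overline{(G^I)^q}\geq N^{-\chi(q)-o(1)}$ for $q\geq1$.

There is a bound on the other side if every interval of length $1/N$ contains at most $N^{o(1)}$ levels. Then $\Sigma\equiv\sum_nP(E_n-E)\leq N^{1+o(1)}$. By Jensen's inequality, $(G^I)^q$ is at least $\Sigma^{q-1}\sum_nw_n^qP(E_n-E)$ for $q\leq1$, and at most this quantity for $q\geq1$. After averaging, the bound is $N^{q-1-\tau(q)+o(1)}=N^{-\Delta(q)+o(1)}$.

\subsection{Moments $q<1$ for weak correlations}

Let $s$ maximize $\gamma$ on $[\max(q,1/2),1]$. For $\alpha\in[\tau'(s^+),\tau'(s^-)]$, put $f=s\alpha-\tau(s)$. For $0\leq\beta\leq\delta$, take a radius $r=N^{-\beta+o(1)}$ in $[\eta,W]$. Let $Z$ count the levels with $|E_n-E|\leq r$ and $N^{-\alpha-\epsilon}\leq w_n\leq N^{-\alpha+\epsilon}$, and let $F$ be the corresponding indicator.

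Hypothesis (M) gives $\overline Z\geq N^{f-\beta-o(1)}$. On the other hand, $[F]\leq2rN^{s(\alpha+\epsilon)}Y_s\leq N^{f-\beta+\epsilon+o(1)}$. We apply (W) with $k=1$ and $\Phi=F$, followed by the Paley-Zygmund inequality:
\begin{equation}
{\rm Prob}\Big(Z\geq\frac{\overline Z}2\Big)\geq\frac{\overline Z^{\,2}}{4\overline{Z^2}}\geq N^{\min(f-\beta,0)-2\epsilon-o(1)}.
\end{equation}
On this event, $Z\geq\max(1,\overline Z/2)$ and $G^I\geq ZN^{-\alpha-\epsilon}\eta/(2r^2)$. Letting $\epsilon\to0$, we obtain
\begin{equation}
\liminf_{N\to\infty}\frac{\ln\overline{(G^I)^q}}{\ln N}\geq\min(f-\beta,0)+q\,[\max(f-\beta,0)-\alpha-\delta+2\beta].
\label{lower}
\end{equation}

It remains to choose $\alpha$ and $\beta$. The one-sided derivatives of $\gamma$ are
\begin{equation}
\gamma'(s^\pm)=\frac{s\tau'(s^\pm)-\tau(s)-\delta}{s^2},
\label{dgamma}
\end{equation}
and there are four cases.

(a) If $s$ is an interior point, some allowed $\alpha$ has $f=\delta$. With $\beta=\delta$, the right side of Eq.~(\ref{lower}) is $q(\delta-\alpha)=-q\gamma(s)$.

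(b) If $s=1$, then $\alpha=\tau'(1^-)$ has $f=\alpha\geq\delta$. With $\beta=\delta$, the right side is $0=-q\gamma(1)$.

(c) If $s=q\geq1/2$, then $\alpha=\tau'(q^+)$ has $f\leq\delta$. With $\beta=\delta$, the right side is $f-\delta+q(\delta-\alpha)=-q\gamma(q)$.

(d) If $s=1/2>q$, then $\alpha=\tau'(s^+)$ has $f\leq\delta$. Moreover $f\geq0$, because $\alpha\geq\tau'(1^-)\geq0$ and $\tau(1/2)\leq0$. With $\beta=f$, the right side is $q(2f-\alpha-\delta)=-q\gamma(1/2)$.

In each case we recover $-\chi(q)$. In case (d), the relevant levels lie at distance $N^{-f}$ from $E$, which is much larger than $\eta$ when $f<\delta$.

\subsection{Moments $q>1$ for weak correlations}

Put $T=N^{-\chi(q)/q}\geq1$, and define the admissible function
\begin{equation}
X(w,y)=\frac{w\,\eta}{T\max(\eta,|y|)^2},
\end{equation}
so that $G^I\leq T\sum_nX_n$. By the choice of $T$, both $[X]=4Y_1/T$ and $[X^q]=C\eta^{1-q}Y_q/T^q$ are at most $N^{o(1)}$.

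Write $X=\Phi\max(X,1)$ with $\Phi=\min(X,1)$. For an integer $k\geq q-1$, H\"older's inequality gives
\begin{equation}
\Big(\sum_nX_n\Big)^q\leq\Big(\sum_m\Phi_m\Big)^{q-1}\sum_n\Phi_n\max(X_n,1)^q\leq\Big[1+\Big(\sum_m\Phi_m\Big)^k\Big]\sum_n(X_n+X_n^q).
\end{equation}
By (W), the average is at most $N^{o(1)}$. Thus $\overline{(G^I)^q}\leq N^{-\chi(q)+o(1)}$.

\subsection{Summary for the moments}

\noindent{\bf Theorem 1.} {\it Assume (M), and let $0<\delta\leq1$.

(a) For arbitrary correlations, $N^{-\chi(q)+o(1)}$ bounds $\overline{(G^I)^q}$ from above when $q\leq1$ and from below when $q\geq1$.

(b) Under (W), $\overline{(G^I)^q}=N^{-\chi(q)+o(1)}$ for every $q>0$.

(c) If intervals of length $1/N$ contain at most $N^{o(1)}$ levels, then $N^{-\Delta(q)+o(1)}$ bounds the moments on the side opposite to (a).}
\medskip

For $\delta=1$ we have $\gamma(s)=\Delta(s)/s$. This is nonincreasing, since $\Delta$ is concave and is nonnegative on $(0,1)$. Therefore, for every value of $c$,
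\begin{equation}
\chi(q)=\Delta(q)\quad\text{for }q\geq\tfrac12,\qquad\chi(q)=2q\,\Delta(\tfrac12)\quad\text{for }q\leq\tfrac12.
\label{delta1}
\end{equation}
The bounds (a) and (c) thus coincide for $q\geq1/2$. For $q<1/2$ and strictly concave $\Delta$, weakly correlated weights violate Eq.~(\ref{usual}) by the largest power of $N$ that any model can achieve.

A simple example is $H=\sum_ie_i(\cos\vartheta\,\sigma^z_i+\sin\vartheta\,\sigma^x_i)$, with $0<\vartheta<\pi/2$, independent $e_i$ uniform on $[-1,1]$, and $J=[-L,L]$. It has the form of Eq.~(\ref{Hl}), with the strictly concave spectrum $\tau(q)=-\log_2[\cos^{2q}(\vartheta/2)+\sin^{2q}(\vartheta/2)]$. All its sites are statistically equivalent. The failure of Eq.~(\ref{usual}) therefore requires neither a tree nor a boundary.

\section{Correlations required by the usual scaling for $\eta=c/N$}
\label{s4}

In this section the random Hamiltonian is arbitrary, and neither (M) nor (W) is assumed. The interval $J$ may have any length $W\geq\eta$, so it can shrink around a mobility edge. We define the moments per unit energy and the two-level correlation of the amplitudes by
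\begin{equation}
I_q=\frac1W\overline{\sum_{E_n\in J}w_n^q},\qquad
{\cal C}(\omega)=\frac{1}{2\omega WI_{1/2}^2}\;\overline{\sum_{\substack{n\neq m,\ E_n,E_m\in J\\|E_n-E_m|\leq\omega}}\sqrt{w_nw_m}}.
\end{equation}
For independent weights and Poisson levels, ${\cal C}(\omega)$ is of order one. We put
\begin{equation}
{\cal C}=\max\Big\{1,\ \sup_{\omega\geq\eta}{\cal C}(\omega)\Big\},\qquad{\cal L}=2+\ln\frac W\eta,\qquad u=(\eta I_{1/2}\,{\cal C})^2.
\end{equation}
We assume only that $WI_{1/2}\geq1$, and we fix $0<q<1/2$.

\subsection{Contribution of the small weights}

Suppose that the weights $w_n\leq u$ carry at least half of $I_{1/2}$. Then $u^{1/2-q}I_q\geq I_{1/2}/2$, which can be rewritten as
\begin{equation}
\eta^{1-q}I_q\geq\tfrac12\,(\eta I_{1/2}^2)^q\,{\cal C}^{2q-1}.
\end{equation}

\subsection{Contribution of the large weights}

In the opposite case, assign to each level in $J$ with $w_n>u$ the radius $r_n=\sqrt{w_n}/(I_{1/2}{\cal C})$, which lies in $(\eta,W]$. Let $Z$ count those with $|E_n-E|\leq r_n$. If $Z\geq1$, then $G^I\geq\eta I_{1/2}^2{\cal C}^2/2$. The average over $E$ gives $1/(2{\cal C})\leq\overline Z\leq2/{\cal C}$.

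Two of these intervals overlap on a length at most $2\min(r_n,r_m)$, and only if $\eta+|E_n-E_m|\leq3\max(r_n,r_m)$. Their overlap is therefore at most
\begin{equation}
\frac{6r_nr_m}{\eta+|E_n-E_m|}=6r_nr_m\int_{|E_n-E_m|}^\infty\frac{d\omega}{(\eta+\omega)^2}.
\end{equation}
Summing over pairs and using the definition of ${\cal C}$, we get
\begin{equation}
\overline{Z(Z-1)}\leq\frac{12}{\cal C}\int_0^\infty d\omega\,\frac{\min\{\max(\omega,\eta),W\}}{(\eta+\omega)^2}\leq\frac{12{\cal L}}{\cal C}.
\end{equation}
Hence ${\rm Prob}(Z\geq1)\geq\overline Z^{\,2}/\overline{Z^2}\geq1/(52{\cal LC})$, and $\overline{(G^I)^q}\geq(\eta I_{1/2}^2{\cal C}^2/2)^q/(52{\cal LC})$.

\subsection{Summary for the correlations}

The two cases combine as follows.

\medskip\noindent{\bf Theorem 2.} {\it For any random Hamiltonian with $WI_{1/2}\geq1$ and $W\geq\eta$, and for $0<q<1/2$,
\begin{equation}
\overline{(G^I)^q}+\eta^{1-q}I_q\geq\frac{(\eta I_{1/2}^2)^q}{100\,{\cal L}\,{\cal C}^{1-2q}}.
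\end{equation}
In particular, let $\eta=c/N$, ${\cal L}=N^{o(1)}$, and $I_p=N^{1-p-\Delta(p)+o(1)}$ for $p=q$ and $p=1/2$. If Eq.~(\ref{usual}) holds at $q$, then}
\begin{equation}
{\cal C}\geq N^{\frac{\Delta(q)-2q\Delta(1/2)}{1-2q}-o(1)}.
\label{need}
\end{equation}

The exponent is positive whenever $\Delta$ is strictly concave. If $\Delta$ is differentiable and obeys the symmetry $\Delta(q)=\Delta(1-q)$ of Ref.~\cite{MFME}, it tends to $\Delta(1/2)$ as $q\to1/2$. A power-law enhancement of correlations is expected at Anderson transitions from scaling arguments \cite{Ch,CK}. Equation (\ref{need}) shows that the usual identification (\ref{usual}) already forces it.

\section{Probability distribution for independent weights}
\label{s5}

In this section the energy $E$ is fixed. The weights are independent, identically distributed, and independent of the levels. On the levels we assume only a local law: for some $\rho>0$,
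\begin{equation}
\overline{\Big|\frac{{\cal N}(r)}{2Nr}-\rho\Big|}\to0\qquad\text{whenever } r\to0\text{ and }Nr\to\infty.
\label{local}
\end{equation}
Level repulsion therefore plays no role.

We take $\tau$ differentiable and strictly concave near $[1/2,1]$, with $D(1)=\tau'(1)>0$. Then $f_s\equiv s\tau'(s)-\tau(s)$ decreases from $\delta_c\equiv f_{1/2}<1$ to $f_1=D(1)$. By Eq.~(\ref{dgamma}), the maximizer $s_*$ of $\gamma$ on $[1/2,1]$ is given by
\begin{equation}
s_*=1\ \ \text{for }\delta<D(1),\qquad f_{s_*}=\delta\ \ \text{for }D(1)<\delta<\delta_c,\qquad s_*=\tfrac12\ \ \text{for }\delta_c<\delta\leq1.
\label{sstar}
\end{equation}

\subsection{Laplace transform of the Lorentzian}

For a scale $t$ to be chosen and for $\theta>0$, we introduce
\begin{equation}
B=\eta\,\overline{\sum_n\psi\Big(\frac{\theta w_n}{\eta t}\Big)},\qquad\psi(v)=\int_{-\infty}^\infty dy\,\Big(1-e^{-v/(1+y^2)}\Big).
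\label{B}
\end{equation}
For $1/2<{\rm Re}\,z<1$, integrating first over $v$ gives the Mellin transform
\begin{equation}
A(z)\equiv\int_0^\infty dv\,\frac{\psi(v)}{v^{1+z}}=\frac{\sqrt\pi\,\Gamma(z-\frac12)\,\Gamma(1-z)}{\Gamma(1+z)}.
\end{equation}
By Stirling's formula, $|A(s+im)|\leq Ce^{-|m|}$ for $s$ in compact subsets of $(1/2,1)$. We also need the bounds
\begin{equation}
\psi(v)\leq Cv^p\ \ (\tfrac12\leq p\leq1),\qquad|\psi(v)-\pi v|\leq Cv^p\ \ (1\leq p\leq2),\qquad|\psi(v)-2\sqrt{\pi v}|\leq Cv^p\ \ (0\leq p\leq\tfrac12).
\label{psi}
\end{equation}
They follow from $0\leq\pi v-\psi\leq C\min(v,v^2)$ and $0\leq2\sqrt{\pi v}-\psi\leq2$. The latter comes from $y^2\leq1+y^2\leq(1+|y|)^2$.

\subsection{Choice of the scale in the three regimes}
\label{scale}

In the two outer regimes, set $s=s_*$. In the middle regime, let $s$ solve the finite-size equation
\begin{equation}
\ln Y_s-s\mu=-\ln\eta,\qquad\text{where }\mu=\partial_s\ln Y_s,\quad V=\partial^2_s\ln Y_s.
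\label{saddle}
\end{equation}
Convexity of $\ln Y_s$ implies $s\to s_*$. We define
\begin{equation}
t=\begin{cases}\pi\rho Y_1&\text{for }\delta<D(1),\\[1mm]
\Big[\dfrac{A(s)\,\rho\,\eta^{1-s}Y_s}{\sqrt{2\pi V}}\Big]^{1/s}&\text{for }D(1)<\delta<\delta_c,\\[3mm]
4\pi\eta\,(\rho Y_{1/2})^2&\text{for }\delta_c<\delta\leq1.\end{cases}
\label{t}
\end{equation}
In the middle regime we assume that $V$ is of order $\ln N$ and that $\ln w$ obeys a local central limit theorem, in the form
\begin{equation}
\sqrt V\int dm\,e^{-|m|}\,\Big|e^{-im\mu}\frac{Y_{s+im}}{Y_s}-e^{-Vm^2/2}\Big|\to0.
\label{llt}
\end{equation}
For log-normal weights the integrand vanishes identically.

In all three regimes $t=N^{-\gamma(s_*)+o(1)}$. Since $D(s_*)\geq D(1)>0$, we have $\gamma(s_*)<\delta$, and so $\eta/t\leq N^{-\zeta}$. We now show that
\begin{equation}
\rho B\to\theta^{s_*}.
\label{Blim}
\end{equation}

In the outer regimes, replacing $\psi(v)$ by $\pi v$ or by $2\sqrt{\pi v}$ gives exactly $\theta^{s_*}$. By Eq.~(\ref{psi}), the error is at most
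\begin{equation}
C\eta^{1-p}t^{-p}Y_p=N^{p[\gamma(s_*)-\gamma(p)]+o(1)}.
\label{error}
\end{equation}
For $\delta<D(1)$ we have $\gamma'(1)>0$, and we take $p$ slightly above $1$. For $\delta>\delta_c$ we have $\gamma'(1/2)<0$, and we take $p$ slightly below $1/2$. The error is then a negative power of $N$.

In the middle regime, Mellin inversion gives
\begin{equation}
\rho B=\sqrt{\frac V{2\pi}}\int dm\,\frac{A(s+im)}{A(s)}\,\theta^{s+im}\,e^{im[\mu-\ln(\eta t)]}\;e^{-im\mu}\frac{Y_{s+im}}{Y_s}.
\end{equation}
Equations (\ref{saddle}) and (\ref{t}) imply $\mu-\ln(\eta t)=O(\ln\ln N)=o(\sqrt V)$. Using Eq.~(\ref{llt}) and rescaling $m$ by $\sqrt V$, we obtain Eq.~(\ref{Blim}).

\subsection{Average over the levels}
\label{levels}

For given levels, the average of $e^{-\theta G^I/t}$ over the weights is $\prod_n[1-F(E_n-E)]$, where $F(y)=\overline{1-e^{-\theta wP(y)/t}}$. This function is even, decreases with $|y|$, and satisfies
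\begin{equation}
N\int dy\,F(y)=B,\qquad NF(y)\leq\frac{\theta\eta Y_1}{ty^2}.
\label{F}
\end{equation}
Moreover $F(0)\leq N^{-\zeta}$ for some small $\zeta$. For $\delta<1$ this follows from $F(0)\leq2F(\eta)\leq B/(N\eta)$. For $\delta=1$ it follows from $F(0)\leq\overline{(\theta w/\eta t)^p}$ and Eq.~(\ref{error}).

Let $r_a$ be the half-width of the interval $\{F>a\}$. Then
\begin{equation}
\sum_nF(E_n-E)-\rho B=\int_0^{F(0)}da\,[{\cal N}(r_a)-2N\rho\,r_a].
\end{equation}
Put $r_-=N^{\zeta/2-1}$ and $r_+=(\eta/t)^{1/3}$. In mean absolute value, the radii $r_a<r_-$ contribute $O(F(0)Nr_-)=o(1)$, and the radii in $[r_-,r_+]$ contribute $o(B)$, both by Eq.~(\ref{local}). The radii $r_a>r_+$ contribute $O(\eta Y_1/tr_+^2)=o(1)$, by Eq.~(\ref{F}) and ${\cal N}\leq N$.

Hence $\sum_nF(E_n-E)\to\theta^{s_*}$ in probability. Since $F(0)\to0$, the product tends to $e^{-\theta^{s_*}}$.

\subsection{Summary for the distribution}

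\noindent{\bf Theorem 3.} {\it Under the hypotheses of this section, let $0<\delta\leq1$ with $\delta\neq D(1),\delta_c$. With $s_*$ and $t$ given by Eqs.~(\ref{sstar}) and (\ref{t}),}
\begin{equation}
\lim_{N\to\infty}\overline{e^{-\theta G^I/t}}=e^{-\theta^{s_*}}\qquad\text{for all }\theta>0.
\label{stable}
\end{equation}

Thus $G^I/t\to1$ for $\delta<D(1)$, and $G^I/t$ converges to the one-sided stable law of index $s_*$ otherwise. In the whole frozen regime $\delta_c<\delta\leq1$, the limit has the L\'evy density $(4\pi)^{-1/2}v^{-3/2}e^{-1/(4v)}$.

\subsection{Application to Gaussian multifractality}

For the log-normal weights of Ref.~\cite{M}, $D(q)=1-\kappa q$ with $\kappa=\alpha_0-1\in(0,1)$, where $N^{-\alpha_0}$ is the typical weight. Then $f_s=1-\kappa s^2$ and $V=2\kappa\ln N$. The three regimes are
\begin{equation}
\begin{array}{c|c|c}
\text{range of }\delta&\text{index }s_*&\text{typical exponent }\gamma(s_*)\\\hline
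\delta<1-\kappa&1&0\\
1-\kappa<\delta<1-\kappa/4&\sqrt{(1-\delta)/\kappa}&(\sqrt\kappa-\sqrt{1-\delta})^2\\
1-\kappa/4<\delta\leq1&1/2&\delta-1+\kappa/2
\end{array}
\end{equation}
For $\delta>1-\kappa$, Theorem 1 gives $\chi(q)=q\gamma(s_*)$ when $q\leq s_*$, and $\chi(q)=(1-q)(\delta-1+\kappa q)$ when $q\geq s_*$. For $\delta<1-\kappa$, the exponent vanishes up to $q=(1-\delta)/\kappa$, and follows the second formula beyond.

The typical exponent of Ref.~\cite{M} is recovered in the first two rows but not in the third. At $\delta=1$ the typical value is $N^{-\kappa/2}$ instead of $N^{-\kappa}$.

\subsection{Application to linear multifractality}

The second example of Ref.~\cite{M} is the density $(1-\nu)/(Nw^{1+\nu})$, with $0<\nu<1$, between a cutoff of order $N^{-1/\nu}$ and $1$. It has $\tau(q)=\min(q/\nu-1,0)$, and (M) follows by direct integration. With $\hat\nu=\max(\nu,1/2)$, Theorem 1 gives
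\begin{equation}
\chi(q)=q\,\delta\,\frac{1-\hat\nu}{\hat\nu}\quad\text{for }q\leq\hat\nu,\qquad\chi(q)=\delta(1-q)\quad\text{for }q\geq\hat\nu.
\end{equation}
For $\nu>1/2$ and $\delta<1$, take $t^\nu=\rho(1-\nu)A(\nu)\eta^{1-\nu}$. The two cutoffs on $w/\eta t$ tend to $0$ and $\infty$, so Eq.~(\ref{B}) gives $\rho B\to\theta^\nu$ directly. Section \ref{levels} then applies unchanged. The limit is stable with index $\nu$, whereas Ref.~\cite{M} predicts the tail index $\nu/(1-\nu)$.

\section{Probability distribution for spins in random fields}
\label{s6}

In this section we derive Eq.~(\ref{stable}) for a Hamiltonian whose weights and levels depend on the same disorder:
\begin{equation}
H=\sum_{i=1}^L(h_i\sigma_i^z+h_\perp\sigma_i^x).
\label{spins}
\end{equation}
Here $h_\perp>0$ is fixed and the $h_i$ are independent and uniform on $[-1,1]$. This is a tight-binding model with uniform hopping on the hypercube of $N=2^L$ sites, and a standard non-interacting limit of many-body localization \cite{CLR}. We fix the energy $E$ and a site $x\in\{-1,1\}^L$. Estimates involving the sample are meant in probability.

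\subsection{Weights and levels}

Put $\ell_i={\rm arcsinh}(|h_i|/h_\perp)$ and $e_i={\rm sign}(h_ix_i)\,h_\perp\cosh\ell_i$. Diagonalizing each spin gives, for $n\in\{-1,1\}^L$,
\begin{equation}
E_n=e\cdot n,\qquad w_n=\prod_i\frac{\exp(n_i\ell_i)}{2\cosh\ell_i},\qquad Y_z\equiv\sum_nw_n^z=\prod_i\frac{2\cosh(z\ell_i)}{(2\cosh\ell_i)^z}.
\end{equation}
In this section $Y_z$ is the sum in the given sample. By the law of large numbers, its exponent is
\begin{equation}
\tau(q)=-\overline{\log_2\frac{2\cosh(q\ell)}{(2\cosh\ell)^q}}.
\label{tauspin}
\end{equation}
This function is analytic and strictly concave, with $D(1)>0$.

We define $s_*$, $s$, $\mu$ and $V$ as in Section \ref{s5}. Under the product measure $\pi_s(n)=w_n^s/Y_s$, the energy $E_n$ has mean $M$ and variance $U$, and $\ln w_n$ has variance $V$, where
\begin{equation}
M=\sum_ie_i\tanh(s\ell_i),\qquad U=\sum_i\frac{e_i^2}{\cosh^2(s\ell_i)},\qquad V=\sum_i\frac{\ell_i^2}{\cosh^2(s\ell_i)}.
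\end{equation}
Both $U$ and $V$ are of order $L$. Given the $\ell_i$, which determine $s$, the signs of the $e_i$ are independent and symmetric. Hence $M$ and the covariance of $E_n$ with $\ln w_n$ are $O(\sqrt L)$.

The scale $t$ is defined by Eq.~(\ref{t}), with
\begin{equation}
\rho=\frac{1}{\sqrt{2\pi U}}\exp\Big[-\frac{(E-M)^2}{2U}\Big].
\label{rho}
\end{equation}
This is of order $L^{-1/2}$. Again $t=N^{-\gamma(s_*)+o(1)}$ and $\eta/t\leq N^{-\zeta}$.

\subsection{Separation of the levels from the weights}

Let $g$ be an independent standard Gaussian vector in $\mathbb R^L$, and let $\sigma=L^{-4}$. The density of $e_i$ is $|e|/(2\sqrt{e^2-h_\perp^2})$ on its support. Translating it by $y$ changes it by at most $C\sqrt{|y|}$ in $L^1$. The laws of $e$ and $e+\sigma g$ are therefore within $CL\sqrt\sigma=C/L$ in total variation, and we may study the sample with fields $e+\sigma g$.

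The function $\ell(e)$ is H\"older continuous with exponent $1/2$. Passing from $e$ to $e+\sigma g$ thus changes every $\ln w_n$ by $O(1/L)$, uniformly in $n$. At fixed $s$, it changes $\ln Y_s$, $\mu$, $V$, $M$ and $U$ by $O(1/L)$. The left side of Eq.~(\ref{saddle}) has derivative $-sV$, so $s$ changes by $O(L^{-2})$. Consequently $\ln t$ changes by $O(1/L)$.

We may therefore compute the weights and $t$ from $e$, and the levels from $e+\sigma g$. It remains to find the limit of the average of
\begin{equation}
\prod_n[1-\varphi_n(g\cdot n)],\qquad\varphi_n(y)=1-\exp\Big[-\frac{\theta w_n}{t}P(e\cdot n+\sigma y-E)\Big].
\label{product}
\end{equation}

By Eqs.~(\ref{psi}) and (\ref{t}),
\begin{equation}
b_n\equiv\int dy\,\varphi_n(y)=\frac\eta\sigma\,\psi\Big(\frac{\theta w_n}{\eta t}\Big)\leq O(L^5)\,\pi_s(n).
\end{equation}
Both $\max_n\pi_s(n)$ and $\sum_n\sqrt{\pi_s(n)\pi_s(-n)}=\prod_i1/\cosh(s\ell_i)$ are exponentially small in $L$. Hence, with probability tending to one,
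\begin{equation}
b_{\rm tot}\equiv1+\sum_nb_n\leq L^6,\qquad b_{\max}\equiv\max_nb_n\leq N^{-\zeta},\qquad\sum_n\sqrt{b_nb_{-n}}\leq N^{-\zeta}.
\label{small}
\end{equation}

\subsection{Factorial moments}

Put $\lambda=\exp(-L^{3/4})$, and write $g=\sqrt{1-\lambda^2}\,g'+\lambda g''$ with independent standard Gaussian vectors $g'$ and $g''$. Let $\mathbb E''$ denote the average over $g''$, and define
\begin{equation}
\Lambda_k=\sum_{n^1,\dots,n^k\ {\rm distinct}}\mathbb E''\prod_{j=1}^k\varphi_{n^j}(g\cdot n^j).
\end{equation}
We prove that, for each fixed $k$ and uniformly over functions $0\leq\varphi_n\leq1$ obeying Eq.~(\ref{small}),
\begin{equation}
\mathbb E_{g'}\,|\Lambda_k-\Lambda_1^k|\to0.
\label{factor}
\end{equation}

The Gram determinant of linearly independent vectors $n^j$ is a positive integer. For $r$ such vectors, the joint density of the $g\cdot n^j$ is therefore at most $1$, and their density given $g'$ is at most $\lambda^{-r}$.

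\medskip
(i) {\it Linearly dependent tuples in $\Lambda_k$.} Such a tuple contains a minimal dependent subfamily, say $n^1,\dots,n^m$. By Cramer's rule, it satisfies a relation $\sum_jc_jn^j=0$ with nonzero integers $|c_j|\leq k!$. Any $m-1$ of its members span the same space. They can all be completed to a basis of the span of the tuple by the same additional members.

Keep only the factors $\varphi$ of one such basis, and take the geometric mean over the $m$ choices. The expectation of the product is then at most $\prod_{j\leq m}b_{n^j}^{(m-1)/m}$ times the product of the $b_n$ of the additional members. These additional members sum to at most $b_{\rm tot}^k$. Each remaining member has at most $2^k$ choices, by fact (i) of Section \ref{lbit}. It thus suffices to show that
\begin{equation}
\Omega=\sum_{\sum_jc_jn^j=0}\ \prod_{j=1}^mb_{n^j}^{(m-1)/m}
\end{equation}
is exponentially small in $L$.

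For $m=2$ the relation is $n^2=-n^1$, and Eq.~(\ref{small}) applies. The case $m=3$ does not occur. Indeed, $n^1\neq\pm n^2$ would force $|c_1+c_2|=|c_1-c_2|=|c_3|$, and hence $c_1c_2=0$.

For $m\geq4$ we use a theorem of Kane and Tao \cite{KT}: any subset $S$ of the discrete cube contains at most $|S|^{\log_26}$ quadruples with $n^1+n^2=n^3+n^4$. Put $\zeta_0=3-\log_26>0$. For Fourier series on the torus $[0,1]^L$, the theorem gives
\begin{equation}
\|\widehat{1_S}\|_m^m\leq|S|^{m-4}\,\|\widehat{1_S}\|_4^4\leq|S|^{m-1-\zeta_0}.
\end{equation}
Let $S_l=\{n:2^{-l-1}<b_n\leq2^{-l}\}$, so that $|S_l|\leq2^{l+1}b_{\rm tot}$, and let $u=\sum_l2^{-l(m-1)/m}1_{S_l}$. Multiplication by a nonzero integer preserves the measure of the torus. The inequalities of H\"older and Minkowski then yield
\begin{equation}
\Omega\leq\int d\xi\prod_j\hat u(c_j\xi)\leq\|\hat u\|_m^m\leq\Big(2b_{\rm tot}\sum_{l:\,2^{-l}<2b_{\max}}2^{-l\zeta_0/m}\Big)^m\leq Cb_{\rm tot}^m\,b_{\max}^{\zeta_0}.
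\end{equation}
This is exponentially small, as required.

\medskip
(ii) {\it Linearly dependent tuples in $\Lambda_1^k$.} These include the tuples with repetitions. One member lies in the span of the others, so
\begin{equation}
\lambda^{-k}\sum_{\rm dependent}\ \prod_jb_{n^j}\leq\lambda^{-k}\,k\,2^k\,b_{\max}\,b_{\rm tot}^{k-1}\to0.
\label{dep}
\end{equation}
Since $\mathbb E''\varphi_n\leq b_n/\lambda$, their contribution vanishes.

\medskip
(iii) {\it Linearly independent tuples.} For such a tuple ${\bf n}$, put $d({\bf n})=\mathbb E''\prod_j\varphi_{n^j}-\prod_j\mathbb E''\varphi_{n^j}$. Then $|d({\bf n})|\leq\lambda^{-k}\prod_jb_{n^j}$. We expand the second moment of $\sum_{\bf n}d({\bf n})$ over pairs $({\bf n},{\bf n}')$. The pairs whose $2k$ vectors are dependent contribute $o(1)$, by Eq.~(\ref{dep}) with $2k$ in place of $k$.

For any other pair, let $Q$ be the Gram matrix of the $2k$ vectors. Since $\det Q\geq1$ and $Q\leq2kL$, we have $Q\geq(2kL)^{1-2k}$. Each of the four terms of $\mathbb E_{g'}[d({\bf n})d({\bf n}')]$ is the integral of the same product of $2k$ functions $\varphi$ against a centered Gaussian density. Its covariance is $(1-\lambda^2)Q+\lambda^2Q_*$, where $Q_*$ is a block-diagonal part of $Q$, so that $0\leq Q_*\leq2kL$. By Fourier inversion, two such densities differ pointwise by at most
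\begin{equation}
\lambda^2kL\int d^{2k}\xi\;|\xi|^2\exp\Big[-\frac{1-\lambda^2}{2}\,\xi\cdot Q\xi\Big]\leq\lambda^2L^C.
\end{equation}
The four terms have signs $+,-,-,+$. These pairs therefore contribute at most $2\lambda^2L^Cb_{\rm tot}^{2k}\to0$. This proves Eq.~(\ref{factor}).

\subsection{Limit of the first moment}

Put $e'=e+\sigma\sqrt{1-\lambda^2}\,g'$, and let $K$ be the centered Gaussian density of variance $\sigma^2\lambda^2L$. Both $K$ and $|K'|$ are bounded by $N^{o(1)}$, and
\begin{equation}
\Lambda_1=\sum_n\int dy\,\Big(1-\exp\Big[-\frac{\theta w_n}tP(y)\Big]\Big)K(E+y-e'\cdot n).
\end{equation}
We may set $y=0$ in the argument of $K$. With $r=(\eta/t)^{1/3}$, the resulting error is at most $N^{o(1)}r$ from $|y|\leq r$, and at most $N^{o(1)}\eta/(tr)$ from $|y|>r$. Hence
\begin{equation}
\Lambda_1=\eta\sum_n\psi\Big(\frac{\theta w_n}{\eta t}\Big)K(E-e'\cdot n)+o(1).
\end{equation}
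This is the quantity $\rho B$ of Section \ref{scale}, with $\rho Y_z$ replaced by $\hat Y_z=\sum_nw_n^zK(E-e'\cdot n)$.

To evaluate $\hat Y_z$, we write
\begin{equation}
e^{-im\mu}\frac{\hat Y_{s+im}}{Y_s}=\int\frac{d\xi}{2\pi}\,e^{-i\xi E}\,\Psi(\xi,m),\qquad
\Psi=\hat K(\xi)\sum_n\pi_s(n)\exp[i\xi\,e'\cdot n+im(\ln w_n-\mu)],
\end{equation}
where $\hat K(\xi)=\exp(-\sigma^2\lambda^2L\xi^2/2)$. We compare $\Psi$ with $\Psi_0=\exp[i\xi M-(U\xi^2+Vm^2)/2]$.

In the region $\xi^2+m^2\leq R^2/L$, with $R$ fixed, a Taylor expansion of the product over the spins gives $\Psi-\Psi_0\to0$ uniformly. Here we use that the covariance of $E_n$ with $\ln w_n$ is $O(\sqrt L)$ and that $\sum_i|e_i'-e_i|\to0$.

Outside this region, we use the bound
\begin{equation}
|\Psi|\leq\hat K(\xi)\exp\Big[-c'\sum_i\sin^2(\xi e_i'+m\ell_i)\Big],
\label{cf}
\end{equation}
which is uniform in $s\in[1/2,1]$ because the $\ell_i$ are bounded. The characteristic function of the pair $(e_i,\ell_i)$ is $\overline{\cos(\xi h_\perp\cosh\ell)\exp(im\ell)}$. Its modulus is at most $1-c'\min(1,\xi^2+m^2)$, for the following reasons.

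Near the origin, the covariance matrix of the pair is nondegenerate. For $|\xi|$ bounded below, $\overline{\cos^2(\xi e_i)}$ stays below $1$, because $e_i$ has a density. For small $\xi$ and $|m|$ bounded below, $|\overline{\exp(im\ell)}|$ stays below $1$, because $\ell$ has a density.

The Gaussian noise in $e_i'$ can only reduce this modulus. The average of the right side of Eq.~(\ref{cf}) is therefore at most $\hat K(\xi)\exp[-c'L\min(1,\xi^2+m^2)]$. Since $\int\hat K=e^{o(L)}$, we can let $L\to\infty$ and then $R\to\infty$ to obtain
\begin{equation}
L\int d\xi\,dm\;e^{-|m|}\,|\Psi-\Psi_0|\to0,\qquad\sqrt L\int d\xi\,|\Psi-\Psi_0|_{m=0}\to0.
\end{equation}

The integral of $e^{-i\xi E}\Psi_0/2\pi$ over $\xi$ equals $\rho\,e^{-Vm^2/2}$, with $\rho$ given by Eq.~(\ref{rho}). The second limit thus gives $\hat Y_s=\rho Y_s(1+o(1))$. The first gives Eq.~(\ref{llt}), with $\hat Y_{s+im}/\rho$ in place of $Y_{s+im}$. Finally $\hat Y_p\leq N^{o(1)}Y_p$, so Eq.~(\ref{error}) still bounds the errors in the outer regimes. The computation of Section \ref{scale} now yields $\Lambda_1\to\theta^{s_*}$ in probability.

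\subsection{Summary for the spins}

By Eq.~(\ref{factor}), $\Lambda_k\to\theta^{ks_*}$ in probability for every $k$. By the Bonferroni inequalities, the average $\mathbb E''$ of the product in Eq.~(\ref{product}) lies between consecutive partial sums of $\sum_k(-1)^k\Lambda_k/k!$. It therefore tends to $e^{-\theta^{s_*}}$ in probability, and also in mean since it is bounded.

\medskip\noindent{\bf Theorem 4.} {\it Consider the Hamiltonian (\ref{spins}), with any $h_\perp>0$, any site, and any fixed $E$ and $c>0$. Let $0<\delta\leq1$ with $\delta\neq D(1),\delta_c$, where these thresholds and $s_*$ are computed from Eq.~(\ref{tauspin}). Then Eq.~(\ref{stable}) holds, with the sample-dependent scale $t$ of Eqs.~(\ref{t}) and (\ref{rho}).}
\medskip

At $\delta=1$ we thus have $G^I=N^{D(1/2)-1+o(1)}$ in probability. All but a vanishing fraction of the weights equal $N^{-\alpha_0+o(1)}$, with $\alpha_0=\tau'(0)$. Strict concavity gives $1-D(1/2)<\alpha_0-1$, so $G^I$ exceeds $N$ times the typical weight by a power of $N$.

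\section{Conclusion}
\label{s7}

We have determined the consequences of eigenvector multifractality for the imaginary Green function at broadening $\eta=c/N^\delta$.

(a) The exponent $\chi(q)$ of Eq.~(\ref{chi}) bounds the energy-averaged moments for arbitrary correlations. It is exact for weak correlations, which include independent weights and the l-bit Hamiltonians of Eq.~(\ref{Hl}).

(b) For $\delta=1$ and strictly concave $\Delta$, the usual scaling $N^{-\Delta(q)}$ at any $q<1/2$ requires the power-law correlations of Eq.~(\ref{need}). This reverses the conclusion of Ref.~\cite{M} in that range.

(c) For independent weights and for spins in random fields, the limit distribution is a one-sided stable law with an explicit scale. Besides the loss of self-averaging at $\delta=D(1)$, there is a second transition at $\delta_c<1$, where the index freezes at $1/2$.

We have not treated the limit laws at the two thresholds themselves. At conventional Anderson transitions, where the weights are expected to be strongly correlated, only the inequalities of Theorems 1 and 2 apply.

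\begin{thebibliography}{99}
\bibitem{EM} F. Evers and A. D. Mirlin, Rev. Mod. Phys. 80, 1355 (2008).
\bibitem{TM} K. S. Tikhonov and A. D. Mirlin, Phys. Rev. B 94, 184203 (2016).
\bibitem{FVB} D. Facoetti, P. Vivo and G. Biroli, EPL 115, 47003 (2016).
\bibitem{AIK} B. L. Altshuler, L. B. Ioffe and V. E. Kravtsov, arXiv:1610.00758.
\bibitem{M} C. Monthus, {\it Statistical properties of the Green function in finite size for Anderson Localization models with multifractal eigenvectors}, arXiv:1610.00417.
\bibitem{BT} G. Biroli and M. Tarzia, arXiv:2012.12841.
\bibitem{KK} A. Kutlin and I. M. Khaymovich, arXiv:2309.06468.
\bibitem{LT} A. V. Lunkin and K. S. Tikhonov, arXiv:2410.14437.
\bibitem{Sut} J. Sutradhar, S. Ghosh, S. Roy, D. E. Logan, S. Mukerjee and S. Banerjee, arXiv:2203.07415.
\bibitem{GD} E. Gardner and B. Derrida, J. Phys. A 22, 1975 (1989).
\bibitem{BKL} A. Bovier, I. Kurkova and M. L\"owe, Ann. Probab. 30, 605 (2002).
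\bibitem{BBM} G. Ben Arous, L. V. Bogachev and S. A. Molchanov, Probab. Theory Relat. Fields 132, 579 (2005).
\bibitem{Kab} Z. Kabluchko, arXiv:0904.4127.
\bibitem{AAT} R. Abou-Chacra, P. W. Anderson and D. J. Thouless, J. Phys. C 6, 1734 (1973).
\bibitem{BCMN} C. Borgs, J. Chayes, S. Mertens and C. Nair, Random Struct. Algorithms 34, 217 (2009).
\bibitem{BK} A. Bovier and I. Kurkova, Commun. Math. Phys. 263, 513 (2006).
\bibitem{CF} F. Concetti and S. Franchini, arXiv:2606.07757.
\bibitem{SPA} M. Serbyn, Z. Papi\'c and D. A. Abanin, Phys. Rev. Lett. 111, 127201 (2013).
\bibitem{HNO} D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B 90, 174202 (2014).
\bibitem{MFME} A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger and F. Evers, Phys. Rev. Lett. 97, 046803 (2006).
\bibitem{Ch} J. T. Chalker, Physica A 167, 253 (1990).
\bibitem{CK} E. Cuevas and V. E. Kravtsov, arXiv:0707.4585.
\bibitem{CLR} I. Creed, D. E. Logan and S. Roy, arXiv:2212.14333.
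\bibitem{KT} D. Kane and T. Tao, {\it A bound on partitioning clusters}, Electron. J. Combin. 24 (2017), arXiv:1702.00912, Section 2.
\end{thebibliography}

\end{document}
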